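\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{On Reid's fantasy for simply connected surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that simply connected projective surfaces with the same geometric genus need not be connected by Wahl degenerations, resolutions and $\Q$-Gorenstein smoothings. For every sufficiently large $g$, we construct at least $g^{\sqrt g/13}$ simply connected surfaces with $p_g=g$ whose birational type cannot be changed in any family of surfaces with rational singularities. They are $(\Z/3)^2$-covers of blown up sextic del Pezzo surfaces. Finally, we study the corresponding $(\Z/p)^2$-covers for $p\ge5$. These are Kobayashi hyperbolic, and they remain isolated when log canonical singularities are allowed.
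\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

%----------------------------------------------------------------
\section{Introduction}

Wahl singularities are the cyclic quotient singularities $\frac1{n^2}(1,na-1)$ with $\gcd(n,a)=1$. Degenerating a surface until it acquires such singularities, and then resolving them, leads from one moduli space to another. This process preserves $p_g$ and $q$, but it can change $K^2$ and the Kodaira dimension. We call two smooth complex projective surfaces \emph{Wahl equivalent} if they are joined by a finite sequence of birational maps and $\Q$-Gorenstein families whose fibres have at worst Wahl singularities.

Many simply connected surfaces are known to be Wahl equivalent to an elliptic surface. This holds for the surfaces with $p_g=0$ of Lee--Park and Park--Park--Shin \cite{LP07,PPS}, for the surfaces with $p_g=1$ of Reyes--Urz\'ua \cite{RU}, and for the Horikawa surfaces of \cite{FS,LP11}. The same operations create and remove multiple fibres of elliptic fibrations \cite{Kaw,CU}. We refer to \cite{Urz} for further examples. Reid's fantasy \cite{Reid} proposes that Calabi--Yau threefolds are connected by similar transitions, and for surfaces it takes the following form: are all simply connected surfaces with the same geometric genus Wahl equivalent? Our main result is that the answer is no, for every sufficiently large $p_g$.

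In fact we allow many more operations. We say that a smooth projective surface $X$ is \emph{isolated} if it has the following property: whenever one fibre of a proper flat family of normal surfaces with rational singularities over a disc is bimeromorphic to $X$, all the fibres are. The family need not be projective or $\Q$-Gorenstein. The Wahl equivalence class of an isolated surface is just its birational class.

\begin{thm}\label{thm!main}
For every sufficiently large integer $g$, there are at least $g^{\sqrt g/13}$ pairwise non-isomorphic, isolated, simply connected surfaces with ample canonical class and $p_g=g$. They can be chosen to be homeomorphic to one another.
\end{thm}

Thus the simply connected surfaces with $p_g=g$ fall into at least $g^{\sqrt g/13}$ Wahl equivalence classes which contain no elliptic surface.

The closest earlier result concerns Catanese's Q.E.D.\ equivalence \cite{Cat}, which is generated by birational maps, deformations with canonical singularities and quasi-\'etale covers. In an appendix to \cite{Cat}, Grunewald showed that certain rigid quotients of the bidisc lie in infinitely many Q.E.D.\ classes. Those surfaces are distinguished by their infinite fundamental groups, and no such invariant is available here. Rigidity is not enough either: $\PP^2$ is rigid, and yet it is Wahl equivalent to surfaces of general type. In Section \ref{s1} we show that it suffices to have rigidity together with the absence of \emph{all} rational curves. Since a rigid surface has no parameters, these curves cannot be removed by a genericity argument.

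Our surfaces are abelian covers branched over members of three pencils, as are Burniat's \cite{Bur}. It is known that triple points of the branch curve make the fundamental group of a Burniat surface smaller \cite{BC1}. We impose enough triple points to remove both the fundamental group and the moduli, but we concentrate them on a small proportion of the branch curves. The three pencils then behave as if they had many multiple fibres, and this excludes rational curves. The use of fibres which constrain curves without contributing to $\pi_1$ is due to Campana \cite{Cam}. Covers branched over rigid line configurations go back to Hirzebruch \cite{Hir}, and we study their deformations character by character, as in \cite{Par,BC2,BBP}. See Sections \ref{s2} and \ref{s3}.

In the last section we consider covers of larger exponent, which contain no elliptic curves either.

\begin{thm}\label{thm!lc}
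There are infinitely many isolated, simply connected, Kobayashi hyperbolic surfaces $X$ with the following further property. Let $\cW\to B$ be a projective $\Q$-Gorenstein smoothing of a normal log canonical surface, over a smooth connected algebraic curve. If one fibre is birational to $X$, then all the fibres are.
\end{thm}

Our methods leave the question open for small $p_g$, in particular for $p_g=0$. They also say nothing about rational blowdowns in the smooth or symplectic category.

%----------------------------------------------------------------
\section{Isolated surfaces}\label{s1}

The following criterion combines two classical arguments: blowing down deformations \cite{Hor,Wahl}, and specialising birational maps \cite{MM}.

\begin{prop}\label{prop!criterion}
Let $X$ be a smooth projective surface with $K_X$ ample, $\chi(\cO_X)\ge2$ and $H^1(X,T_X)=0$. If $X$ contains no rational curve, then $X$ is isolated.
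\end{prop}

\begin{proof}
Let $\cW\to\D$ be a proper flat family of normal surfaces $W_t$ with rational singularities. Let $U\subset\D$ be the set of $t$ for which $W_t$ is bimeromorphic to $X$. We prove that $U$ is open and closed.

\emph{Step 1.} Suppose that $0\in U$, and let $\widetilde W\to W_0$ be the minimal resolution. Since $X$ is minimal of general type, there is a birational morphism $\widetilde h\colon\widetilde W\to X$. The exceptional curves over $W_0$ are rational, so $\widetilde h$ contracts them. As $W_0$ is normal, $\widetilde h$ descends to a morphism $h\colon W_0\to X$. We have $h_*\cO_{W_0}=\cO_X$, and the Leray spectral sequence gives $R^1h_*\cO_{W_0}\subset R^1\widetilde h_*\cO_{\widetilde W}=0$. Therefore
\[H^1(W_0,h^*T_X)=H^1(X,T_X)=0.\]
The obstructions to extending $h$ over infinitesimal deformations of $W_0$ lie in this group. Hence the relative Douady space of morphisms from the fibres of $\cW$ to $X$ is smooth over $\D$ at $h$, and $h$ extends to a family $h_t\colon W_t\to X$ for small $t$. By flatness $(h_t^*K_X)^2$ is constant, so $h_t$ has degree one. Thus $U$ is open.

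\emph{Step 2.} Suppose that $0$ is in the closure of $U$. We claim that $\cW$ becomes bimeromorphic to $X\times\D$ over $\D$, after shrinking $\D$ and making a finite base change. Take the relative $5$-canonical map of a resolution of $\cW$, and let $\cV\subset\PP^N\times\D$ be its image. For all but countably many $t\in U$, this map restricts to the $5$-canonical map of the fibre, and $V_t$ is a $5$-canonically embedded copy of $X$. So $\cW$ is bimeromorphic to $\cV$.

These copies of $X$ form one orbit $O$ of $\PGL_{N+1}$ in the Hilbert scheme. The orbit is locally closed and contains $[V_t]$ for uncountably many $t$, hence for all $t$ in a punctured neighbourhood of $0$. The map $\PGL_{N+1}\to O$ is finite, because $\Aut X$ is finite. So after a finite base change, $t\mapsto[V_t]$ lifts to a meromorphic map from $\D$ to $\PGL_{N+1}$. This proves the claim.

\emph{Step 3.} By Hironaka's theorem, $\cW$ is now dominated by a sequence of blowups of $X\times\D$ along smooth centres. Hence the prime divisor $W_0$ is bimeromorphic either to $X\times\{0\}$ or to an exceptional divisor of one of these blowups. In the second case its resolution $\widetilde W$ is ruled, so $\chi(\cO_{\widetilde W})\le1$. But the family is flat and its fibres have rational singularities, so
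\[\chi(\cO_{\widetilde W})=\chi(\cO_{W_0})=\chi(\cO_X)\ge2.\]
Therefore $0\in U$.
\end{proof}

%----------------------------------------------------------------
\section{Covers of the sextic del Pezzo surface}\label{s2}

Let $S\subset(\PP^1)^3$ be the closure of the torus $x_1x_2x_3=1$. This is the del Pezzo surface of degree $6$. Each $x_i\colon S\to\PP^1$ is a conic bundle, and its fibre class $F_i$ satisfies
\[F_i^2=0,\qquad F_i\cdot F_j=1\quad(i\ne j),\qquad -K_S=F_1+F_2+F_3.\]
For $a\in\C^*$ the fibre $\ell_i(a)=(x_i=a)$ is smooth. If $\{i,j,k\}=\{1,2,3\}$, the fibres of $x_k$ over $\infty$ and $0$ each have one node, at $(x_i,x_j)=(0,0)$ and $(\infty,\infty)$ respectively. We write $Z_k$ for this pair of points.

\subsection{The branch configuration}

Fix an odd prime $p$ and a large multiple $M$ of $30p$. For $j=1,\dots,6$, let $H_j\subset\C^*$ be the group of $(jM+1)$-th roots of unity, and put $H_j^*=H_j\setminus\{1\}$. The orders of the $H_j$ are pairwise coprime and prime to $p$. So each element of $H_1\cdots H_6$ is uniquely a product $h_1\cdots h_6$ with $h_j\in H_j$, and we call $\{j:h_j\ne1\}$ its \emph{support}. Put $\Sigma=H_1\cup\dots\cup H_6$.

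Choose subsets
\[P_1\subset H_1^*H_2^*,\qquad P_2\subset H_3^*H_4^*,\qquad P_3\subset H_5^*H_6^*,\qquad R\subset H_2^*,\]
and elements $\beta\in P_2$, $\gamma\in P_3$. Define
\begin{gather*}
B_2=H_1^*\cup H_2^*\cup H_3^*\cup H_4^*,\qquad B_3=H_1^*\cup R\cup H_5^*\cup H_6^*,\\
Q=\{(\beta\gamma)^{-1}\}\cup\{(b\gamma)^{-1}:b\in B_2\}\cup\{(\beta c)^{-1}:c\in B_3\},\\
A_1=\Sigma\cup P_1\cup Q,\qquad A_2=\Sigma\cup P_2,\qquad A_3=\Sigma\cup P_3.
\end{gather*}
We write $\Sigma'=\Sigma\cup\{\beta,\gamma\}$, $s=|\Sigma'|=21M+3$ and $r=|R|$, so that $|Q|=22M+1+r$. We choose the $P_i$ so that
\begin{equation}\label{eq!sizes}
|A_i|=pn_i,\qquad\text{with } n_i\in\Z \text{ and } 10s\le n_i\le 2M^2/p.
\end{equation}
All integers $n_1,n_2,n_3$ in this range and all $0\le r\le2M$ can be realised simultaneously.

The \emph{branch curves} are the $\ell_i(a)$ with $a\in A_i$. Two branch curves from different pencils meet transversally at one point. The set of \emph{triple points} is
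\[T=\{(a_1,a_2,a_3)\in A_1\times A_2\times A_3: a_1a_2a_3=1\}.\]

\begin{lem}\label{lem!triples}
The triple points are the following.
\begin{enumerate}[(i)]
\item The points of the torus with all three coordinates in the same $H_j$.
\item For each $i$ and each $hh'\in P_i$, where $h\in H_{2i-1}^*$ and $h'\in H_{2i}^*$, the two points with $i$-th coordinate $hh'$ and other coordinates $h^{-1},h'^{-1}$.
\item One point for each $a_1\in Q$, where $(a_2,a_3)$ is $(\beta,\gamma)$, or $(b,\gamma)$ with $b\in B_2$, or $(\beta,c)$ with $c\in B_3$.
\end{enumerate}
\end{lem}

\begin{proof}
These points lie in $T$. Conversely, take $(a_1,a_2,a_3)\in T$, so that $a_1$ has the same support as $a_2a_3$. The support of an element of $A_1\setminus\Sigma$ is one of
\[\{1,2\},\qquad\{3,4,j\},\qquad\{j,5,6\},\qquad\{3,4,5,6\},\]
where the two middle sets have three elements.

If $a_2,a_3\in\Sigma$, then either they lie in the same $H_j$, or $a_1\in P_1$. This gives (i) or (ii). Suppose that $a_2\in P_2$ and $a_3\in\Sigma$. If $a_3\in H_3\cup H_4$, the support of $a_1$ is contained in $\{3,4\}$. Then $a_1\in\Sigma$, so $a_3$ cancels one factor of $a_2$, which gives (ii). Otherwise $a_1$ has support $\{3,4,j\}$, so $a_1=(\beta c)^{-1}$, and comparing factors gives $(a_2,a_3)=(\beta,c)$. The case $a_2\in\Sigma$, $a_3\in P_3$ is the same with the roles exchanged. Finally, if $a_2\in P_2$ and $a_3\in P_3$, then $a_1=(\beta\gamma)^{-1}$ and $(a_2,a_3)=(\beta,\gamma)$.
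\end{proof}

In particular, every branch curve contains a triple point. Every triple point has at least two coordinates in $\Sigma'$, so no fibre $\ell_i(a)$ contains more than $2s$ of them. There are $91M^2+42M+1$ points of type (i), and therefore
\begin{equation}\label{eq!T}
|T|=2p(n_1+n_2+n_3)+91M^2-106M-6-r.
\end{equation}

The next lemma will control both the first homology and the invariant deformations.

\begin{lem}\label{lem!linear}
Let $V$ be a vector space over $\C$ or over $\Z/p$, and let $f_i\colon A_i\to V$ be functions such that $f_1(a_1)+f_2(a_2)+f_3(a_3)=0$ for all $(a_1,a_2,a_3)\in T$. Then each $f_i$ is constant.
\end{lem}

\begin{proof}
Since $(1,1,1)\in T$, we may subtract constants and assume that $f_i(1)=0$. For $a,b\in H_j$, the sum $f_1(a)+f_2(b)$ depends only on $ab$, so it equals both $f_1(ab)$ and $f_2(ab)$. Thus $f_1$ and $f_2$ restrict to the same homomorphism $H_j\to V$. This is zero because $|H_j|$ is invertible in $V$. Hence all three functions vanish on $\Sigma$. The points of type (ii) now show that $f_i$ vanishes on $P_i$, and those of type (iii) show that $f_1$ vanishes on $Q$.
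\end{proof}

Let $\sigma\colon Y\to S$ be the blowup of $T$, with exceptional divisor $E=\sum_{t\in T}E_t$. We keep the notation $F_i$, $Z_k$ on $Y$. Let $D_i\sim pn_iF_i-E$ be the strict transform of $\bigcup_{a\in A_i}\ell_i(a)$. Then $D=D_1+D_2+D_3$ has simple normal crossings, and all its components have negative self-intersection. Note that $E$ is not part of $D$.

\begin{lem}\label{lem!nef}
Let $\{i,j,k\}=\{1,2,3\}$.
\begin{enumerate}[(i)]
\item The divisor $2s(F_i+F_j)-E$ is nef.
\item Let $N=\alpha_1F_1+\alpha_2F_2+\alpha_3F_3-\mu E$ be a $\Q$-divisor with $\alpha_i,\alpha_j\ge5s$, $\alpha_k\ge0$ and $0\le\mu\le2$. Then $N$ is nef and big. If its coefficients are integers, then
\[H^1(Y,K_Y+N)=H^1(Y,\cI_{Z_k}(K_Y+N))=0.\]
\end{enumerate}
\end{lem}

\begin{proof}
Every triple point lies on one of the fibres $\ell_i(a)$, $\ell_j(a)$ with $a\in\Sigma'$. So $s(F_i+F_j)-E$ is equivalent to an effective divisor supported on $E$ and on the strict transforms of these fibres. It is enough to test (i) on those curves. The degree on $E_t$ is $1$, and the degree on the strict transform of a fibre $\ell$ is $2s-|T\cap\ell|\ge0$.

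For (ii), let $\widehat Y\to Y$ be the blowup of $Z_k$, with exceptional divisor $Z$. The class $F_i+F_j-Z$ is nef, since it is the fibre class of the morphism $x_i/x_j\colon\widehat Y\to\PP^1$. Now
\[N-2Z=\mu\bigl(2s(F_i+F_j)-E\bigr)+2(F_i+F_j-Z)+N',\]
where $N'$ is a nonnegative combination of $F_1,F_2,F_3$ in which $F_i$ and $F_j$ have positive coefficients. So $N-2Z$ is nef and big, and in the same way so is $N$. The Kawamata--Viehweg theorem on $Y$ and on $\widehat Y$ gives the two vanishings.
\end{proof}

\subsection{The covering surface}

Put $\varphi_i=\prod_{a\in A_i}(x_i-a)$. The divisor of $\varphi_i$ on $Y$ is $D_i+E$ minus $pn_i$ times a fibre. Let $\pi\colon X\to Y$ be the normalisation of $Y$ in the field obtained by adjoining $p$-th roots of $\varphi_1/\varphi_3$ and $\varphi_2/\varphi_3$.

This is a Galois cover with group $G\cong(\Z/p)^2$, branched exactly over $D$. It is locally given by $(u,v)\mapsto(u^p,v)$ over a smooth point of $D$, and by $(u,v)\mapsto(u^p,v^p)$ over a node. Thus $X$ is smooth. We have
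\begin{equation}\label{eq!K}
K_X\equiv\pi^*\Bigl(\sum_i\bigl((p-1)n_i-1\bigr)F_i-\bigl(2-\tfrac3p\bigr)E\Bigr),
\end{equation}
which is nef and big by Lemma \ref{lem!nef}.

The characters of $G$ correspond to the $p$-th roots of $\varphi_1^{c_1}\varphi_2^{c_2}\varphi_3^{c_3}$, where $0\le c_i\le p-1$ and $c_1+c_2+c_3=mp$ for an integer $m$. For $c=(c_1,c_2,c_3)\ne0$ we have $m=1$ or $m=2$. The eigensheaf decomposition is
\[\pi_*\cO_X=\bigoplus_c\cO_Y(-L_c),\qquad L_c=c_1n_1F_1+c_2n_2F_2+c_3n_3F_3-mE.\]
By Riemann--Roch,
\begin{equation}\label{eq!chi}
\chi(Y,-L_c)=1+\sum_{i<j}c_ic_jn_in_j-\sum_ic_in_i-\binom m2|T|.
\end{equation}
For $c\ne0$ at least two of the $c_i$ are positive, so $L_c$ is nef and big and $\chi(Y,-L_c)=h^0(K_Y+L_c)\ge0$. Keeping only the terms $c=0$ and $c=(1,p-1,0)$ gives
\begin{equation}\label{eq!chibound}
\chi(\cO_X)\ge1+(n_1-1)\bigl((p-1)n_2-1\bigr).
\end{equation}

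\subsection{Rational and elliptic curves}

The curve $C_t=\pi^{-1}(E_t)$ is a connected $G$-cover of $\PP^1$ branched at three points. So it is the Fermat curve of degree $p$, and $C_t^2=-p^2$.

\begin{prop}\label{prop!curves}
Every irreducible curve on $X$ other than the $C_t$ has geometric genus at least $2$. In particular, $X$ contains no rational curve and $K_X$ is ample.
\end{prop}

\begin{proof}
A component of $D$ meets the rest of $D$ in at least $10ps-2s\ge4$ points. Its reduced preimage is a cyclic cover of degree $p$ totally ramified at these points, so it has genus at least $2$.

Now let $C$ be the normalisation of a curve not contained in $\pi^{-1}(D\cup E)$, and suppose that $g(C)\le1$. Let $d_i$ be the degree of $x_i$ on $C$. Choose $i$ with $d=d_i$ maximal, so that $d>0$. By Lemma \ref{lem!nef}(i), at most $4sd$ points of $C$ lie over $E$.

Away from $E$, the function $x_i-a$ with $a\in A_i$ is a local equation of a component of $D_i$, and its pullback to $X$ is locally a $p$-th power. So at every other point of $C$ over $A_i$, the ramification index of $x_i$ is at least $p$. Hence $C$ has at most $n_id+4sd$ points over the $pn_i$ points of $A_i$. The Riemann--Hurwitz formula gives
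\[2d\ge pn_id-(n_id+4sd),\]
that is, $(p-1)n_i\le4s+2$. This contradicts \eqref{eq!sizes}.

Finally, $K_X$ is nef and big and there are no $(-2)$-curves, so $K_X$ is ample.
\end{proof}

%----------------------------------------------------------------
\section{Fundamental group and deformations}\label{s3}

\subsection{The fundamental group}

We first study $\Pi=\pi_1(Y\setminus D)$, with base point $o$ given by $x_2=x_3=0$. The fibre $x_1=\infty$ consists of two smooth rational curves through $o$. The first has coordinate $x_2$ and meets $D$ in $A_2$. The second has coordinate $x_3$ and meets $D$ in $A_3$.

For $b\in A_2$, let $v_b$ be the loop in the first curve which runs radially from $0$ to a point near $b$, circles $b$ once, and returns. It is a meridian of $\ell_2(b)$. Define $w_c$ in the second curve for $c\in A_3$ in the same way. Since all the $A_i$ lie on the unit circle, the bidisc $|x_2|,|x_3|<1$ is disjoint from $D$.

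\begin{lem}\label{lem!relations}
Let $\Phi$ be a general fibre of $x_1\colon Y\setminus D\to\PP^1$. Let $b\in A_2$, $c\in A_3$ and $a=(bc)^{-1}$.
\begin{enumerate}[(i)]
\item The map $\pi_1(\Phi)\to\Pi$ is surjective, and $\Pi$ is generated by the loops $v_{b'}$, $w_{c'}$ with $b'\in A_2$, $c'\in A_3$.
\item If $a\notin A_1$, then $v_b$ and $w_c$ commute.
\item If $a\in A_1$, then $(v_bw_c)^{-1}$ is a meridian of $\ell_1(a)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use Nori's lemma \cite[Lemma 1.5]{Nori}. It says that if $f\colon U\to B$ is a surjective morphism of smooth connected varieties with connected general fibre $\Phi$, and every fibre contains a point at which $f$ is smooth, then $\pi_1(\Phi)\to\pi_1(U)\to\pi_1(B)$ is exact. It applies to $x_1\colon Y\setminus D\to\PP^1$, because the fibre over each point of $A_1$ contains some $E_t\setminus D$ with multiplicity one. So $\pi_1(\Phi)$ surjects onto $\Pi$.

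We can take $\Phi$ close to the fibre over $\infty$. Since $D$ meets that fibre transversally at smooth points, the preimage in $Y\setminus D$ of a small disc about $\infty$ deformation retracts onto the two punctured curves through $o$. This proves (i).

For (ii), represent $v_b$ and $w_c$ using circles of small radius, and consider the map $S^1\times S^1\to\C^2_{x_2,x_3}$ which is the product of the two loops. Its image avoids $D_2$ and $D_3$. It meets $|x_2x_3|=1$ only near $(b,c)$, so it also avoids $D_1$. Hence the loops commute.

For (iii), let $t=(a,b,c)\in T$, and take coordinates $\xi=-\log(x_2/b)$ and $\eta=-\log(x_3/c)$ at $t$. The three branch curves are $\xi=0$, $\eta=0$ and $\xi+\eta=0$. The complement of $D$ in a neighbourhood of $E_t$ retracts by $\xi/\eta$ onto $E_t\setminus\{0,\infty,-1\}$.

Move the base point inside the bidisc to $\xi=\eta=\varepsilon>0$. Then $v_b$ becomes the loop with $\eta=\varepsilon$ in which $\xi$ runs along the positive real axis and circles $0$, and similarly for $w_c$. In $E_t$ these are the loops which start at $1$, follow the positive real axis, and circle $0$ and $\infty$ respectively. Their product is conjugate to the inverse of a loop around $-1$.
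\end{proof}

We call a branch curve \emph{central} if its meridian lies in the centre of $\Pi$. This does not depend on the choice of meridian. By Lemma \ref{lem!relations}(iii), if two of the branch curves through a triple point are central, then so is the third.

\begin{lem}\label{lem!central}
The curve $\ell_1(a)$ is central for every $a\in Q$.
\end{lem}

\begin{proof}
By Lemma \ref{lem!triples}, $\ell_1(a)$ contains exactly one triple point $(a,b,c)$. Over a small disc $\Delta$ about $a$, identify $S$ with $\Delta\times\PP^1$ using $(x_1,x_2)$. The branch curves of the other two pencils are sections over $\Delta$, and only $\ell_2(b)$ and $\ell_3(c)$ meet.

Take a small round disc $\delta\subset\PP^1$ about $b$. Shrink $\Delta$ so that these two sections stay inside $\delta$ and the others stay outside its closure. Let $V$ be the complement of the branch curves in $\Delta\times(\PP^1\setminus\delta)$. Then $V$ is homeomorphic to the product of $\Delta\setminus\{a\}$ with a surface, so the meridian of $\ell_1(a)$ is central in $\pi_1(V)$. It remains to show that $\pi_1(V)$ surjects onto $\Pi$.

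Let $\Phi$ be the fibre of $Y\setminus D$ over $x_1=\rho a$, where $\rho<1$ is close to $1$. Its punctures lie on the circles $|x_2|=1$ and $|x_2|=\rho^{-1}$. The circle
\[\lambda=\{x_1=\rho a,\ |x_2|=|x_3|=\rho^{-1/2}\}\subset\Phi\]
crosses $\delta$ in one arc, which separates the two punctures in $\delta$. Hence $\pi_1(\Phi)$ is generated by $\pi_1(\Phi\cap V)$ and $\lambda$. Letting $\rho$ decrease to $0$ contracts $\lambda$ to the point $(0,\infty,\infty)$ without meeting $D$. So $\lambda$ is trivial in $\Pi$, and we conclude by Lemma \ref{lem!relations}(i).
\end{proof}

\begin{thm}\label{thm!pi1}
The group $\Pi$ is abelian, and $X$ is simply connected.
\end{thm}

\begin{proof}
Put $u=v_\beta$. Apply Lemmas \ref{lem!relations}(iii) and \ref{lem!central} to the triple points of type (iii). Modulo the centre of $\Pi$, we get
\[v_b\equiv u\quad(b\in B_2\cup\{\beta\}),\qquad w_c\equiv u^{-1}\quad(c\in B_3\cup\{\gamma\}).\]

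We claim that $u$ commutes with every $v_b$. This is clear for $b\in B_2\cup\{\beta\}$, so take any other $b\in A_2$. If $(b\gamma)^{-1}\notin A_1$, then $v_b$ commutes with $w_\gamma$, and hence with $u$. Otherwise Lemma \ref{lem!triples} gives $b\in H_5^*\cup H_6^*$. For $c\in H_1^*$, the support of $bc$ is then $\{1,5\}$ or $\{1,6\}$, so $(bc)^{-1}\notin A_1$. Thus $v_b$ commutes with $w_c$, and again with $u$.

In the same way $u$ commutes with every $w_c$: the exceptional values are now $c\in H_3^*\cup H_4^*$, and for these we use $v_b$ with $b\in H_1^*$. So $u$ is central. Hence $\ell_2(b)$ and $\ell_3(c)$ are central for all $b\in B_2$ and $c\in B_3$.

We now propagate through the triple points. Every element of $H_1$ is a product of two elements of $H_1^*$, so $\ell_1(a)$ is central for all $a\in H_1$. The points $(h^{-1},1,h)$ and $(h^{-1},h,1)$ with $h\in H_1^*$ then show that $\ell_2(1)$ and $\ell_3(1)$ are central. Each $H_j^*$ is contained in $B_2$ or in $B_3$. Therefore the permutations of $(1,h,h^{-1})$ show that $\ell_i(h)$ is central for all $i$ and all $h\in\Sigma$. The points of type (ii) give the same for the curves indexed by $P_i$. So all the generators of $\Pi$ are central, and $\Pi$ is abelian.

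The fundamental group of $X\setminus\pi^{-1}(D)$ is the kernel of the surjection $\Pi\to G$. By the Seifert--van Kampen theorem, putting back $\pi^{-1}(D)$ kills the $p$-th powers of the meridians. Since meridians generate $\Pi$, we have in additive notation
\[\pi_1(X)=\ker(\Pi/p\Pi\to G).\]
Let $f_i(a)\in\Pi/p\Pi$ be the meridian of $\ell_i(a)$. By Lemma \ref{lem!relations}(iii), these functions satisfy the hypothesis of Lemma \ref{lem!linear}. So they are three constants with sum zero. Hence $\Pi/p\Pi$ has order at most $p^2=|G|$, and the kernel is trivial.
\end{proof}

\subsection{Infinitesimal rigidity}

The tangent sheaf of a smooth abelian cover decomposes as follows \cite[Prop.~4.1]{Par}:
\begin{equation}\label{eq!tangent}
\pi_*T_X=\bigoplus_cT_Y(-\log D^c)(-L_c),\qquad D^c=\sum_{i\,:\,c_i\ne p-1}D_i.
\end{equation}
In a local coordinate $y=u^p$, this follows from the identity $u^{j}\partial_u=p\,u^{j-1}\,y\partial_y$.

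\begin{thm}\label{thm!rigid}
We have $H^1(X,T_X)=0$.
\end{thm}

\begin{proof}
We treat the summands of \eqref{eq!tangent} separately, starting with $c=0$. The components $\widetilde\ell$ of $D$ have negative self-intersection, so
\[H^1(T_Y(-\log D))=\ker\Bigl(H^1(T_Y)\to\bigoplus H^1(N_{\widetilde\ell})\Bigr).\]
We have $\sigma_*T_Y=\cI_T\otimes T_S$, $R^1\sigma_*T_Y=0$ and $H^1(T_S)=0$. Moreover $N_{\widetilde\ell}=N_\ell(-T\cap\ell)$, where $N_\ell$ is trivial. Therefore
\[H^1(T_Y)=\Bigl(\bigoplus_{t\in T}T_{S,t}\Bigr)\Big/H^0(T_S),\qquad H^1(N_{\widetilde\ell})=\Bigl(\bigoplus_{t\in T\cap\ell}N_{\ell,t}\Bigr)\Big/H^0(N_\ell).\]
An element of the kernel is thus represented by tangent vectors $\theta_t$ at the points $t=(a_1,a_2,a_3)$ of $T$, such that $(dx_i/x_i)(\theta_t)$ is a function $f_i(a_i)$ of $a_i$ alone. Since $\sum dx_i/x_i=0$, Lemma \ref{lem!linear} shows that the $f_i$ are constant. So the $\theta_t$ are the values of one vector field of the torus action, and the kernel is zero.

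Now let $c\ne0$, and write $L=L_c$. By Serre duality we must show that
\[H^1\bigl(\Omega^1_Y(\log D^c)(K_Y+L)\bigr)=0.\]
For a component $\widetilde\ell$ of $D$ we have $K_Y\cdot\widetilde\ell\ge-1$ and $L\cdot\widetilde\ell\ge0$, so $H^1(\widetilde\ell,K_Y+L)=0$. By the residue sequence, it is enough to prove the vanishing with $D^c$ replaced by some smaller divisor. Choose $k$ with $c_k$ minimal, so that the other two entries of $c$ are positive.

Suppose that $m=1$. Then $c_k\le p/3<p-1$, so $D_k\subset D^c$, and we replace $D^c$ by $D_k$. The differential of $x_k$ gives an exact sequence
\[0\to\cO_Y(D_k-2F_k)\to\Omega^1_Y(\log D_k)\to\cI_{Z_k}(K_Y+2F_k)\to0.\]
Indeed, near a point of $D_k\cap E$ we have $x_k-a=yz$ with $D_k=(y=0)$, and
\[dx_k=y\Bigl(z\frac{dy}y+dz\Bigr).\]
So after division by the equation of $D_k$, the differential vanishes only at the two nodes $Z_k$. Twist the sequence by $K_Y+L$. Lemma \ref{lem!nef}(ii) applies to $L+D_k-2F_k$ with $\mu=2$, and to $L+K_Y+2F_k$ with $\mu=0$. Hence both outer terms have $H^1=0$.

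Suppose that $m=2$. Then all the $c_i$ are positive, and we replace $D^c$ by $0$. We use the exact sequences
\begin{gather*}
0\to\cO_Y(-2F_k)\to\sigma^*\Omega_S^1\to\cI_{Z_k}(\sigma^*K_S+2F_k)\to0,\\
0\to\sigma^*\Omega^1_S\to\Omega^1_Y\to\Omega^1_E\to0,
\end{gather*}
twisted by $K_Y+L$. Lemma \ref{lem!nef}(ii) applies to $L-2F_k$ and to $L+\sigma^*K_S+2F_k$, with $\mu=2$. So $H^1(\sigma^*\Omega^1_S(K_Y+L))=0$. Since $(K_Y+L)\cdot E_t=1$, the sheaf $\Omega^1_E(K_Y+L)$ has degree $-1$ on each $E_t$, and it has no cohomology. Hence $H^1(\Omega^1_Y(K_Y+L))=0$.
\end{proof}

\begin{cor}\label{cor!isolated}
The surface $X$ is simply connected and isolated.
\end{cor}

\begin{proof}
The first statement is Theorem \ref{thm!pi1}. Proposition \ref{prop!criterion} applies by \eqref{eq!chibound}, Proposition \ref{prop!curves} and Theorem \ref{thm!rigid}.
\end{proof}

\subsection{Isolated surfaces with given geometric genus}

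\begin{proof}[Proof of Theorem \ref{thm!main}]
Take $p=3$. The characters are $(0,0,0)$,$(1,1,1)$, $(2,2,2)$ and the six permutations of $(0,1,2)$. Summing \eqref{eq!chi} gives
\[\chi(\cO_X)=9+9\sum_{i<j}n_in_j-9\sum_in_i-|T|.\]
Since $q(X)=0$, formula \eqref{eq!T} shows that
\[p_g(X)=9\sum_{i<j}n_in_j-15\sum_in_i-\kappa+r,\qquad\kappa=91M^2-106M-14.\]

Given a large integer $g$, let $M$ be the least multiple of $90$ with $M\ge g^{1/3}$. Let $n$ be the least positive integer for which $e=27n^2-45n-\kappa-g$ is nonnegative. Then $n\sim\sqrt{g/27}$ and $e<54n$. Let $d$ be the least nonnegative integer with $9d^2\ge e$, and put
\[(n_1,n_2,n_3)=(n+d,\ n-d,\ n),\qquad r=9d^2-e.\]
We have $0\le r\le18d=O(g^{1/4})$. So for large $g$, condition \eqref{eq!sizes} holds and $r\le2M$. For any configuration with these numbers,
\[p_g(X)=27n^2-9d^2-45n-\kappa+r=g.\]
All these surfaces have the same $K^2$, by \eqref{eq!T} and \eqref{eq!K}. Their intersection forms are odd, since $C_t^2=-9$. By Freedman's theorem \cite{Fr} they are homeomorphic.

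We now fix $P_2,P_3,R,\beta,\gamma$ and vary $P_1$. Since $|P_1|\sim\sqrt{g/3}$, the number of choices for large $g$ is
\[\binom{2M^2}{|P_1|}\ge\Bigl(\frac{2M^2}{|P_1|}\Bigr)^{|P_1|}\ge g^{\sqrt g/12}.\]
It remains to bound the number of choices which give the same surface $X$. Each of them gives an embedding of $G$ in $\Aut X$. Xiao \cite{Xiao} proved that $|\Aut X|\le42^2K_X^2$ for minimal surfaces of general type, so there are $O(g^2)$ such embeddings.

Two choices with the same embedding have isomorphic data $(Y,D_1,D_2,D_3)$. The isomorphism respects $E$, because the $C_t$ are the only elliptic curves on $X$ by Proposition \ref{prop!curves}. So it descends to an automorphism of $S$ which preserves each of the three pencils. Such an automorphism has the form $x_i\mapsto\lambda_ix_i^{\pm1}$, with a common sign. It is determined by the sign and by the triple point which it sends to $(1,1,1)$. Hence at most $2|T|=O(g)$ choices give the same embedding.

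Each isomorphism class therefore occurs $O(g^3)$ times, and for large $g$ there are at least $g^{\sqrt g/13}$ classes. Corollary \ref{cor!isolated} completes the proof.
\end{proof}

%----------------------------------------------------------------
\section{On covers of exponent $p\ge5$}\label{s4}

In this section we assume that $p\ge5$. The Fermat curves $C_t$ now have genus at least $6$. So by Proposition \ref{prop!curves}, every curve on $X$ has geometric genus at least $2$. The proof of that proposition has a transcendental version.

\begin{prop}\label{prop!hyperbolic}
The surface $X$ is Kobayashi hyperbolic.
\end{prop}

\begin{proof}
By Brody's theorem, it is enough to exclude a nonconstant holomorphic map $f\colon\C\to X$. Its image is not contained in $\pi^{-1}(D\cup E)$, whose components have genus at least $2$. Let $\tau_i$ be the Nevanlinna characteristic function of $x_i\circ f$, and put $\tau=\tau_1+\tau_2+\tau_3$, which is unbounded.

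Every triple point lies on a branch curve $\ell_1(a)$ or $\ell_2(a)$ with $a\in\Sigma'$. By the first main theorem, the counting function of the points over $E$ is therefore at most $s\tau+O(1)$. Elsewhere, $x_i\circ f$ takes the values in $A_i$ with multiplicity at least $p$. The second main theorem gives
\[(pn_i-2)\tau_i\le n_i\tau_i+s\tau+o(\tau)\]
outside a set of radii of finite measure. This also holds if $x_i\circ f$ is constant. Summing over $i$ and using \eqref{eq!sizes}, we obtain $(37s-2)\tau\le o(\tau)$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm!lc}]
By \eqref{eq!chibound}, we get infinitely many surfaces $X$ as $M$ grows. They are simply connected, isolated and hyperbolic, by Corollary \ref{cor!isolated} and Proposition \ref{prop!hyperbolic}.

Let $\cW\to B$ be flat and projective with $K_{\cW}$ $\Q$-Cartier. Suppose that $W_0$ is normal and log canonical, and that the other fibres are smooth. Since $X$ is isolated, either all or none of the fibres over $B\setminus\{0\}$ are birational to $X$.

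Suppose that $W_0$ is birational to $X$. By the classification of log canonical surface singularities, the exceptional curves of its minimal resolution have geometric genus at most $1$. So they are contracted by the morphism to $X$. This is the only property of the singularities used in Step 1 of the proof of Proposition \ref{prop!criterion}. Hence the nearby fibres are birational to $X$.

Conversely, suppose that the smooth fibres are birational to $X$. The argument of Step 2 shows that, after a finite base change, there is a rational map $h\colon\cW\dashrightarrow X$ which is birational on the general fibre. By inversion of adjunction \cite{Kwk}, the pair $(\cW,W_0)$ is log canonical near $W_0$. As $W_0$ is Cartier and the nearby fibres are smooth, $\cW$ has canonical singularities there.

By Hacon--McKernan \cite{HM}, the fibres of any resolution of a variety with log terminal singularities are rationally chain connected. Choose a resolution on which $h$ is a morphism. Since $X$ has no rational curves, $h$ is constant on its fibres. Thus $h$ is a morphism on $\cW$ near $W_0$. The number $(h^*K_X)^2\cdot W_t$ is constant, so $h$ has degree one on $W_0$, and $W_0$ is birational to $X$.
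\end{proof}

\begin{rem}
Some restriction on the singularities is necessary. Every regular surface degenerates to the cone over a sufficiently ample hyperplane section, and this cone is normal and birationally ruled.
\end{rem}

%----------------------------------------------------------------
\end{document}
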